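\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\def\C{\mathbb C}
\def\H{\mathscr H}
\def\Haff{\mathscr H^{\mathrm{aff}}}
\def\Sym{\mathfrak S}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bi{\mathbf i}
\def\uc{{\underline c}}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}

\title[Labellings of simple modules]{An elementary comparison of the labellings
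of simple modules of degenerate cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorems of Rui and Song which classify and match
the simple modules attached to different cellular bases of a degenerate
cyclotomic Hecke algebra. A splitting lemma reduces the matching to levels one
and two. Neither category $\mathcal O$ nor any categorification theorem is used.
\end{abstract}
\maketitle

\section{Introduction}
All algebras in this paper are over $\C$, and modules over Hecke algebras are
finite dimensional right modules. The degenerate affine Hecke algebra $\Haff_r$
is the vector space $\C[x_1,\ldots,x_r]\otimes\C\Sym_r$, in which both factors
are subalgebras and the transpositions $s_j=(j,j+1)$ satisfy
\begin{equation}\label{comm}
s_j\,p=p^{s_j}s_j+\frac{p-p^{s_j}}{x_{j+1}-x_j},\qquad p\in\C[x_1,\ldots,x_r].
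\end{equation}
Here $p^{s_j}$ is $p$ with $x_j$ and $x_{j+1}$ exchanged. For
$\omega=(\omega_1,\ldots,\omega_\ell)\in\C^\ell$, the \emph{degenerate cyclotomic
Hecke algebra} of level $\ell$ is
$$\H^\omega_r=\Haff_r/\langle(x_1-\omega_1)\cdots(x_1-\omega_\ell)\rangle,
\qquad \H_0^\omega=\C.$$
It does not change if $\omega$ is replaced by
$\omega^\xi=(\omega_{(1)\xi},\ldots,\omega_{(\ell)\xi})$ with $\xi\in\Sym_\ell$.
Its cellular basis from \cite{AMR} does change. That basis can also be modified
by a sequence $\uc\in\{0,1\}^\ell$, which selects the trivial or the sign
representation in each component. Every choice gives a labelling
$D^{\omega^\xi,\uc}(\lambda)$ of the same simple modules by certain
$\ell$-partitions $\lambda$.

Rui and Song \cite[Theorems~5.3 and~5.9]{RS} determined, for integral $\omega$,
which labels occur and how the labellings are related. The labels form a
connected component of a crystal graph. Changing $\uc$ transposes components of
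$\lambda$, and changing $\xi$ is governed by Schensted insertion. Their proof
goes through Schur--Weyl duality for the parabolic category $\mathcal O$ of
$\mathfrak{gl}_{n|m}$, the uniqueness of tensor product categorifications
\cite{BLW}, the degenerate form of Ariki's theorem \cite{BK}, and dual canonical
bases \cite{Br}. The case of the longest element $\xi$ is due to Brundan and
Kleshchev \cite{BK}. For Ariki--Koike algebras, the labels were found in
\cite{A1}, and labellings are compared by combining the modular branching rule
\cite{A2} with crystal isomorphisms, as in \cite{JL}. A categorical approach to
such branching rules is given in \cite{Lo}.

Our purpose is to prove both theorems of Rui and Song directly; see
Theorems~\ref{main1} and~\ref{main2}. The main step is the following observation.
Let $D$ be a simple $\Haff_r$-module, let $g$ be a polynomial, and let $a$ be
maximal such that $Dg(x_1)\cdots g(x_a)\ne0$. Then this subspace is a simple
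$\Haff_a\otimes\Haff_{r-a}$-module. For $g=\prod_{j>k}(x-\omega_j)$, the labels of
its two tensor factors are the first $k$ and the last $\ell-k$ components of the
label of $D$. So changing one $c_j$ is a question about $\C\Sym_n$, and exchanging
$\omega_j$ with $\omega_{j+1}$ is a question in level two. The latter is answered
by exhibiting one weight of each simple module.

Besides generalities on cellular algebras and classical facts on Young tableaux,
we quote only the cellular basis of \cite{AMR}, the characters of its cell
modules, and the linear independence of irreducible characters. None of these
says which labels occur or compares two labellings. No branching rule is needed.

The splitting has several precedents. Shoji and Wada \cite{SW} cut
multipartitions in the same way to obtain a product formula for decomposition
numbers of cyclotomic $q$-Schur algebras, and Webster \cite{W} parametrizes the
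simple modules of his tensor product algebras by tuples of simple cyclotomic
modules. Obtaining a simple module from a maximal $a$ is an idea familiar from
Grojnowski and Vazirani \cite{GV}. In level two, we show that a label occurs by
the residue sequence criterion of Dipper, James and Murphy \cite{DJM}. The
existence of suitable sequences is known \cite{AJ,Hu}, and the case that we need
is proved here in a few lines.

Section~2 describes the cellular bases and characterizes the label of a simple
module. Section~3 contains the splitting lemma. In Section~4, we recall Schensted
insertion and count the simple modules. The two theorems are proved in Section~5.

\section{Degenerate cyclotomic Hecke algebras}

Let $\lambda=(\lambda^{(1)},\ldots,\lambda^{(\ell)})$ be an $\ell$-partition of
$r$. Put $[\lambda]=(a_0,\ldots,a_\ell)$, where
$a_j=|\lambda^{(1)}|+\cdots+|\lambda^{(j)}|$, and order such sequences
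componentwise. Write $\lambda\preceq\mu$ if either $[\lambda]<[\mu]$, or
$[\lambda]=[\mu]$ and $\lambda^{(j)}\unlhd\mu^{(j)}$ for all $j$, where $\unlhd$ is
the dominance order on partitions. This partial order refines the usual
dominance order on $\ell$-partitions.

Let $\t^\lambda$ be the $\lambda$-tableau in which $1,\ldots,r$ are entered along
the rows of $\lambda^{(1)}$, then of $\lambda^{(2)}$, and so on. Its row
stabilizer is $\Sym_{\lambda^{(1)}}\times\cdots\times\Sym_{\lambda^{(\ell)}}$. For
a standard $\lambda$-tableau $\t$, define $d(\t)\in\Sym_r$ by
$\t=\t^\lambda d(\t)$. With $\ba=[\lambda]$ and $\uc\in\{0,1\}^\ell$, set
\begin{equation}\label{mdef}
\pi_\ba=\prod_{j=2}^{\ell}\prod_{t=1}^{a_{j-1}}(x_t-\omega_j),\qquad
m^{\omega,\uc}_\lambda=\pi_\ba\prod_{j=1}^\ell
\Big(\sum_{w\in\Sym_{\lambda^{(j)}}}\sgn(w)^{c_j}w\Big),
\end{equation}
and $m^{\omega,\uc}_{\s,\t}=d(\s)^{-1}m^{\omega,\uc}_\lambda d(\t)$ for standard
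$\lambda$-tableaux $\s,\t$. By \eqref{comm}, $\pi_\ba$ commutes with
$\Sym_\ba=\Sym_{a_1-a_0}\times\cdots\times\Sym_{a_\ell-a_{\ell-1}}$. We omit
$\uc$ from all notation when $\uc=0^\ell$.

The node in row $p$ and column $q$ of the $j$th component has \emph{residue}
$\omega_j+q-p$. A node of residue $i$ is an \emph{$i$-node}. The \emph{residue
sequence} of a standard tableau lists the residues of the nodes containing
$1,\ldots,r$. For an $\Haff_r$-module $M$ and $\bi\in\C^r$, let $M_\bi$ be the
simultaneous generalized eigenspace of $x_1,\ldots,x_r$ with eigenvalues
$i_1,\ldots,i_r$. We call $\bi$ a \emph{weight} of $M$ if $M_\bi\neq0$.

\begin{Theorem}\label{known}
\begin{enumerate}
\item \cite[Theorem~6.3]{AMR} The elements $m^\omega_{\s,\t}$ form a cellular basis
of $\H^\omega_r$ in the sense of \cite{GL}, with respect to the dominance order
and the anti-involution $*$ fixing all $s_j$ and $x_t$.
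\item \cite[Lemma~6.6]{AMR} If $S^\omega(\lambda)$ is the corresponding cell
module, then $\dim S^\omega(\lambda)_\bi$ is the number of standard
$\lambda$-tableaux with residue sequence $\bi$.
\item \cite[Theorem~5.3.1]{K} The functions $\bi\mapsto\dim D_\bi$, for pairwise
non-isomorphic simple $\Haff_r$-modules $D$, are linearly independent.
\end{enumerate}
\end{Theorem}

The next lemma is needed only to define the modules that we compare. It
corresponds to \cite[Corollary~2.2]{RS}, and we include a proof. The use of
$\preceq$ in place of the dominance order does not affect the cell modules or
their forms, because these are read off from the structure constants of the
basis.

\begin{lemma}\label{cellular}
For each $\uc\in\{0,1\}^\ell$, the elements $m^{\omega,\uc}_{\s,\t}$ form a
cellular basis of $\H=\H^\omega_r$ with respect to $\preceq$ and $*$.
\end{lemma}

\begin{proof}
Fix $\ba$, and let $\mathscr D$ be the set of shortest right coset
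representatives of $\Sym_\ba$ in $\Sym_r$. The elements $m^{\omega,\uc}_{\s,\t}$
whose shape $\lambda$ has $[\lambda]=\ba$ are the products $d^{-1}\pi_\ba ze$ with
$d,e\in\mathscr D$ and $z\in Z$. Here $Z$ is the tensor product of the Murphy bases
of the factors of $\C\Sym_\ba$ (the case $\ell=1$ of Theorem~\ref{known}(a)),
with the sign version in the $j$th factor if $c_j=1$. It is a cellular basis of
$\C\Sym_\ba$ for the componentwise dominance order. So the span of these products
is independent of $\uc$. By Theorem~\ref{known}(a), the $m^{\omega,\uc}_{\s,\t}$
form a basis of $\H$, and those whose shape $\mu$ has $[\mu]>\ba$ span a
two-sided ideal $\H^{>\ba}$. Taking each component of $\mu$ to be a column shows
that $\pi_\bb\in\H^{>\ba}$ for $\bb>\ba$.

If $a_{j-1}<a_j$, then $\pi_\ba(x_{a_{j-1}+1}-\omega_j)$ is zero for $j=1$, and is
some $\pi_\bb$ with $\bb>\ba$ for $j>1$. Since $x_{t+1}=s_tx_ts_t+s_t$, it follows
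that $\pi_\ba x_t\in\C\Sym_\ba\pi_\ba+\H^{>\ba}$ for all $t$. Hence
$\pi_\ba\H\subseteq\pi_\ba\C\Sym_r+\H^{>\ba}$. Given $e\in\mathscr D$ and $h\in\H$,
we may therefore write $\pi_\ba eh\equiv\sum_{e'\in\mathscr D}\pi_\ba u_{e'}e'$ with
$u_{e'}\in\C\Sym_\ba$, and then
$$d^{-1}\pi_\ba ze\,h\equiv\sum_{e'\in\mathscr D}d^{-1}\pi_\ba(zu_{e'})e'
\pmod{\H^{>\ba}}.$$
Thus the multiplication axiom follows from that for $Z$. Clearly $*$ exchanges
$\s$ and $\t$.
\end{proof}

Let $S^{\omega,\uc}(\lambda)$ be the cell module for this basis, and let
$D^{\omega,\uc}(\lambda)$ be its quotient by the radical of its bilinear form. By
\cite[\S3]{GL}, the non-zero $D^{\omega,\uc}(\lambda)$ are the simple
$\H_r^\omega$-modules, each listed once. Moreover, if $D^{\omega,\uc}(\mu)\ne0$,
then
\begin{equation}\label{tri}
[S^{\omega,\uc}(\mu):D^{\omega,\uc}(\mu)]=1,\qquad
[S^{\omega,\uc}(\lambda):D^{\omega,\uc}(\mu)]=0\ \text{ unless }\mu\preceq\lambda.
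\end{equation}
If $D\cong D^{\omega,\uc}(\lambda)$ is simple, we call $\lambda$ its \emph{label}
and write $\lambda=\lab^{\omega,\uc}(D)$.

\begin{lemma}\label{label}
The label $\lab^{\omega,\uc}(D)$ is the greatest element, with respect to
$\preceq$, of the set $\{\mu\mid Dm^{\omega,\uc}_\mu\neq0\}$.
\end{lemma}

\begin{proof}
Drop the superscripts and let $D=D(\lambda)$. The cell module $S(\lambda)$ has a
basis $\{m_\s\}$ such that $v\,m_{\s,\s}=\langle v,m_\s\rangle m_\s$ for all
$v\in S(\lambda)$. Choosing $m_\s$ outside the radical gives $Dm_{\s,\s}\ne0$, and
so $Dm_\lambda\neq0$. On the other hand, $m_\mu$ lies in the ideal spanned by the
basis elements of shapes $\succeq\mu$, and this ideal annihilates $S(\lambda)$
unless $\lambda\succeq\mu$.
\end{proof}

\section{Splitting of simple modules}

For $0\le a\le r$, we identify $\Haff_a\otimes\Haff_{r-a}$ with the subalgebra of
$\Haff_r$ generated by all $x_t$ and all $s_j$ with $j\ne a$. For $g\in\C[x]$, put
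$g_a=g(x_1)\cdots g(x_a)$, with $g_0=1$. By \eqref{comm}, $g_a$ is central in this
subalgebra.

\begin{lemma}\label{split}
Let $D$ be a simple $\Haff_r$-module, let $g\in\C[x]$, and let $a\le r$ be maximal
such that $Dg_a\ne0$. Then $Dg_a$ is a simple
$\Haff_a\otimes\Haff_{r-a}$-module.
\end{lemma}

\begin{proof}
This is clear if $a\in\{0,r\}$, so assume $0<a<r$. Let $L$ be a non-zero
submodule of $Dg_a$. The maximality of $a$ gives $Lg(x_{a+1})=0$. Put
$$G_t=\langle s_t,\ldots,s_{r-1}\rangle,\qquad L_t=L\cdot\C G_t
\qquad(1\le t\le a+1).$$
Then $L_1=L\Haff_r=D$ and $L_{a+1}=L$. It is enough to prove that
\begin{equation}\label{step}
L_t\,g(x_t)\subseteq L_{t+1}\qquad(1\le t\le a),
\end{equation}
for then $Dg_a=L_1g(x_1)\cdots g(x_a)\subseteq L$.

The group $G_t$ is the union of the cosets $s_{p-1}\cdots s_{t+1}s_t\,G_{t+1}$ for
$t\le p\le r$, and $L$ is stable under every $s_j$ with $j\neq a$. Hence
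$$L_t=(L+Ls_a\cdots s_t)\cdot\C G_{t+1}.$$
As $g(x_t)$ preserves $L$ and commutes with $G_{t+1}$, it remains to show that
$Ls_a\cdots s_t\,g(x_t)\subseteq L_{t+1}$. Repeated use of \eqref{comm} gives
$$s_a\cdots s_t\,g(x_t)=g(x_{a+1})\,s_a\cdots s_t+\sum_w p_w\,w,$$
where the $p_w$ are polynomials and $w$ runs over the proper subwords of
$s_a\cdots s_t$. The first term annihilates $L$. A subword which omits $s_j$ is a
product of two commuting elements $u\in\langle s_t,\ldots,s_{j-1}\rangle$ and
$v\in\langle s_{j+1},\ldots,s_a\rangle$. Since $t\le j\le a$, we have $Lu=L$ and
$v\in G_{t+1}$. Thus $Lp_ww\subseteq Luv\subseteq L_{t+1}$, which proves
\eqref{step}.
\end{proof}

Fix $1\le k<\ell$. Write $\omega=(\omega',\omega'')$ and $\uc=(\uc',\uc'')$, where
$\omega'$ and $\uc'$ have length $k$. Let $D$ be a simple $\H_r^\omega$-module, and
apply Lemma~\ref{split} to $g=\prod_{j>k}(x-\omega_j)$. The space $Dg_a$ is
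annihilated by $\prod_{j\le k}(x_1-\omega_j)$ if $a>0$, and by $g(x_{a+1})$ if
$a<r$. So it is a simple $\H_a^{\omega'}\otimes\H_{r-a}^{\omega''}$-module, that is,
\begin{equation}\label{factors}
Dg_a\cong D'\boxtimes D''
\end{equation}
for a simple $\H_a^{\omega'}$-module $D'$ and a simple $\H^{\omega''}_{r-a}$-module
$D''$. These two modules are determined by $D$ and $g$. In particular, they
depend neither on $\uc$ nor on the order of the entries within $\omega'$ and
within $\omega''$.

\begin{Prop}\label{concat}
For every $\uc\in\{0,1\}^\ell$,
$$\lab^{\omega,\uc}(D)=\big(\lab^{\omega',\uc'}(D'),\ \lab^{\omega'',\uc''}(D'')\big).$$
\end{Prop}

\begin{proof}
Let $\alpha$ be a $k$-partition of $b$ and $\beta$ an $(\ell-k)$-partition of
$r-b$. By \eqref{mdef},
\begin{equation}\label{mfactor}
m^{\omega,\uc}_{(\alpha,\beta)}
=g_b\,\big(m_\alpha^{\omega',\uc'}\otimes m_\beta^{\omega'',\uc''}\big).
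\end{equation}
Now let $(\alpha,\beta)$ be the label of $D$. Then $Dg_b\neq0$ by
Lemma~\ref{label}, so $b\le a$. Also $g_a=m^{\omega,\uc}_\nu$, where
$\nu^{(k)}=(1^a)$, $\nu^{(\ell)}=(1^{r-a})$ and the other components are empty.
Lemma~\ref{label} gives $\nu\preceq(\alpha,\beta)$, so $a\le b$. Hence $a=b$.

Let $\tilde\alpha$ and $\tilde\beta$ be the labels of $D'$ and $D''$. By
\eqref{factors} and \eqref{mfactor}, both $D'm_\alpha^{\omega',\uc'}$ and
$D''m_\beta^{\omega'',\uc''}$ are non-zero. So $\alpha\preceq\tilde\alpha$ and
$\beta\preceq\tilde\beta$, whence $(\alpha,\beta)\preceq(\tilde\alpha,\tilde\beta)$.
The same two formulas show that
$Dm^{\omega,\uc}_{(\tilde\alpha,\tilde\beta)}\ne0$, which gives the opposite
inequality.
\end{proof}

\begin{cor}\label{local}
Let $D$ be a simple $\H_r^\omega$-module and let $1\le j<\ell$. Put
$\lambda=\lab^\omega(D)$ and $\mu=\lab^{\omega^{s_j}}(D)$. Then
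$\lambda^{(i)}=\mu^{(i)}$ for $i\ne j,j+1$, and there is a simple module $E$ of
level two such that
$$\lab^{(\omega_j,\omega_{j+1})}(E)=(\lambda^{(j)},\lambda^{(j+1)}),\qquad
\lab^{(\omega_{j+1},\omega_j)}(E)=(\mu^{(j)},\mu^{(j+1)}).$$
\end{cor}

\begin{proof}
If $\ell=2$, take $E=D$. Otherwise, choose $k\ne j$. Then $\omega$ and
$\omega^{s_j}$ give the same $D'$ and $D''$, and the result follows from
Proposition~\ref{concat} by induction on $\ell$.
\end{proof}

\section{Column-strict tableaux}

In this section $\omega\in\mathbb Z^\ell$. We fix $N$ and assume that
\begin{equation}\label{window}
0\le\omega_j\le N\quad\text{for all }j.
\end{equation}
This is no restriction, since adding a common constant to all $x_t$ is an
automorphism of $\Haff_r$. Put $J=\{1,\ldots,N-1\}$.

Let $\Col^\omega$ be the set of tuples $A=(A_1,\ldots,A_\ell)$ of subsets of
$\{1,\ldots,N\}$ with $|A_j|=\omega_j$. We view $A$ as a column-strict tableau with
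columns $A_j$. If $A_j=\{b_1>\cdots>b_{\omega_j}\}$, let $\lambda_A^{(j)}$ be the
partition with parts $b_t-(\omega_j+1-t)$. The map $A\mapsto\lambda_A$ is a
bijection from $\Col^\omega$ onto the set of $\ell$-partitions whose $j$th
component has at most $\omega_j$ rows and $N-\omega_j$ columns for every $j$.
These are exactly the $\ell$-partitions with all residues in $J$. For $i\in J$, the
partition $\lambda_A^{(j)}$ has an addable $i$-node if and only if $i\in A_j$ and
$i+1\notin A_j$, and adding that node replaces $i$ by $i+1$. The empty
$\ell$-partition corresponds to the tableau $A^0$ with columns
$\{1,\ldots,\omega_j\}$. Any given $\ell$-partition has the form $\lambda_A$ once
the constant and $N$ are chosen large enough.

For a word $w$ in $\{1,\ldots,N\}$, let $P(w)$ be the semistandard tableau
obtained by row inserting its letters from left to right. Let $\Tab(\tau)$ be
the set of semistandard tableaux of shape $\tau$ with entries at most $N$. The
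\emph{crystal graph} on words is defined as follows. Given $i\in J$, treat each
$i+1$ in $w$ as an opening bracket and each $i$ as a closing bracket, and match
the brackets. If some $i$ is unmatched, draw an arrow $w\xrightarrow{i}w'$, where
$w'$ is obtained by changing the rightmost unmatched $i$ to $i+1$. The changed
letter is unmatched in $w'$ as well. The following facts are classical.

\begin{Theorem}[{\cite[Chapter~2]{F}, \cite[\S5.5]{LLT}}]\label{plactic}
\leavevmode
\begin{enumerate}
\item $P(uv)$ depends only on $P(u)$ and $P(v)$. If $w$ lists the columns of a
semistandard tableau $T$ from left to right, each in decreasing order, then
$P(w)=T$.
\item If $P(u)=P(v)$ and $u\xrightarrow{i}u'$, then $v\xrightarrow{i}v'$ for some
$v'$, and $P(u')=P(v')$.
\item $P$ maps each connected component of the crystal graph bijectively onto
$\Tab(\tau)$ for some partition $\tau$. The component has a unique source, and
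this source has content $\tau$.
\end{enumerate}
\end{Theorem}

We identify $A\in\Col^\omega$ with the word listing $A_1,\ldots,A_\ell$ in turn,
each in decreasing order. Let $\sigma$ be the content of $A^0$. It is the
partition whose column lengths are the $\omega_j$, so it is the same for all
$\omega^\xi$. As in \cite{Br,RS}, call $A$ \emph{standard} if $P(A)$ has shape
$\sigma$, and let $\Std^\omega$ be the set of standard $A\in\Col^\omega$.

\begin{lemma}\label{standard}
\begin{enumerate}
\item $\Std^\omega$ is the connected component of $A^0$, its source is $A^0$, and
$P:\Std^\omega\to\Tab(\sigma)$ is bijective.
\item Suppose $\omega_1\ge\cdots\ge\omega_\ell$. Then $A$ is standard if and only if
$A_1,\ldots,A_\ell$ are the columns of a semistandard tableau. In particular, $A$
is standard if every pair $(A_j,A_{j+1})$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
If a column contains both $i+1$ and $i$, then these two letters are matched. So
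$\Col^\omega$ is a union of components. As $A^0$ is its only element with the least
sum of entries, $A^0$ is a source, and no other element has content $\sigma$. Now
(a) follows from Theorem~\ref{plactic}(c). In (b), the columns of any
$T\in\Tab(\sigma)$ form an element $A\in\Col^\omega$ with $P(A)=T$. By (a), these
elements exhaust $\Std^\omega$. The last assertion holds because being
semistandard is a condition on adjacent columns.
\end{proof}

Let $\Irr$ be the set of isomorphism classes of simple $\H_r^\omega$-modules, for
all $r\ge0$, whose weights lie in $J^r$. It is the same for all $\omega^\xi$. By
Theorem~\ref{known}(b), every weight of $S^\omega(\lambda)$ is an ordering of the
residues of $\lambda$. Hence $\Irr$ consists of the non-zero $D^\omega(\lambda_A)$
with $A\in\Col^\omega$, and it contains all composition factors of the modules
$S^\omega(\lambda_A)$.

\begin{lemma}\label{count}
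$|\Irr|=|\Std^\omega|$.
\end{lemma}

\begin{proof}
Consider the matrix with rows indexed by $A\in\Col^\omega$, columns indexed by
words $\bi$ in $J$, and entries
$$\dim S^\omega(\lambda_A)_\bi=\sum_{D\in\Irr}[S^\omega(\lambda_A):D]\dim D_\bi,$$
where a weight space is zero if $\bi$ has the wrong length. By \eqref{tri} and
Theorem~\ref{known}(c), its rank is $|\Irr|$.

The $\mathfrak{gl}_N$-module
$\bigwedge^{\omega_1}\C^N\otimes\cdots\otimes\bigwedge^{\omega_\ell}\C^N$ has a
monomial basis $\{v_A\mid A\in\Col^\omega\}$. The matrix unit $F_i=e_{i+1,i}$ sends
$v_A$ to the sum of all $v_B$ such that $\lambda_B$ is $\lambda_A$ with an $i$-node
added. By Theorem~\ref{known}(b),
$$F_{i_r}\cdots F_{i_1}v_{A^0}=\sum_A\dim S^\omega(\lambda_A)_\bi\,v_A.$$
So the columns of our matrix span the submodule generated by the highest weight
vector $v_{A^0}$. This is the simple $\mathfrak{gl}_N$-module of highest weight
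$\sigma$, whose dimension is $|\Tab(\sigma)|$ by \cite[Chapter~8]{F}. Now use
Lemma~\ref{standard}(a).
\end{proof}

\section{Isomorphisms between simple $\H_r^\omega$-modules}

We begin with the dependence on $\uc$. Let $\lambda^\uc$ be obtained from
$\lambda$ by transposing each component $\lambda^{(j)}$ with $c_j=1$. The next
theorem is the isomorphism in \cite[Theorem~5.3]{RS}, and it holds for arbitrary
parameters.

\begin{Theorem}\label{main1}
Let $\omega\in\C^\ell$ and $\uc\in\{0,1\}^\ell$. Then
$D^\omega(\lambda)\cong D^{\omega,\uc}(\lambda^\uc)$ for every $\ell$-partition
$\lambda$. In particular, one of these modules is zero if and only if the other
is.
\end{Theorem}

\begin{proof}
We must show that $\lab^{\omega,\uc}(D)=\lab^\omega(D)^\uc$ for every simple module
$D$. By Proposition~\ref{concat} and induction, we may assume $\ell=1$, so that
$\H_r^\omega=\C\Sym_r$. Let $D$ be the usual Specht module $S^\lambda$. By Young's
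rule, $D$ has a non-zero $\Sym_\mu$-invariant vector if and only if
$\mu\unlhd\lambda$. So its label for $c_1=0$ is $\lambda$, by Lemma~\ref{label}.
By the same lemma, its label for $c_1=1$ is the label of $D\otimes\sgn$ for
$c_1=0$, which is the transpose of $\lambda$.
\end{proof}

From now on, $\omega$ is integral and satisfies \eqref{window}. In view of
Corollary~\ref{local}, the dependence on $\xi$ comes down to level two. There,
any path from $A^0$ to $A$ in the crystal graph gives a weight of
$D^\omega(\lambda_A)$, and the same path is available for both orders of the
parameters.

\begin{lemma}\label{path}
Suppose $\ell=2$. Let $A^0\xrightarrow{i_1}\cdots\xrightarrow{i_r}A$ be a path in
the crystal graph, and put $\bi=(i_1,\ldots,i_r)$.
\begin{enumerate}
\item If $\bi$ is a weight of $S^\omega(\mu)$, then $\mu\succeq\lambda_A$.
\item $\bi$ is a weight of $D^\omega(\lambda_A)$. In particular,
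$D^\omega(\lambda_A)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\lambda=\lambda_A$, and let $\t$ be a standard $\mu$-tableau with residue
sequence $\bi$. We show by induction on $r$ that
$\mu^{(2)}\subseteq\lambda^{(2)}$. Let $r>0$ and $i=i_r$. By induction, all nodes of
$\mu^{(2)}$ with entries less than $r$ lie in $\lambda^{(2)}$. If the inclusion
fails, then $\lambda^{(2)}\cup\mu^{(2)}$ is therefore a partition obtained from
$\lambda^{(2)}$ by adding one $i$-node. So $i\in A_2$ and $i+1\notin A_2$. The word
$A$ then contains at most one letter $i+1$, and such a letter is matched, because
there is an $i$ to its right. This is impossible, since an $i$-arrow ends at $A$.

If the inclusion is strict, then $[\mu]>[\lambda]$. Otherwise $\mu^{(1)}$ and
$\lambda^{(1)}$ have the same multiset of residues. They then have the same number
of nodes on each diagonal, so $\mu=\lambda$.

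(b) The path defines a standard $\lambda$-tableau with residue sequence $\bi$. So
$\bi$ is a weight of some composition factor $D^\omega(\mu)$ of
$S^\omega(\lambda)$, and hence of $S^\omega(\mu)$. We have $\mu\preceq\lambda$ by
\eqref{tri} and $\mu\succeq\lambda$ by (a).
\end{proof}

The last result contains the remaining assertion of \cite[Theorem~5.3]{RS} and
the whole of \cite[Theorem~5.9]{RS}.

\begin{Theorem}\label{main2}
Let $\omega\in\mathbb Z^\ell$ satisfy \eqref{window}, and let $\xi\in\Sym_\ell$.
\begin{enumerate}
\item For $A\in\Col^\omega$, we have $D^\omega(\lambda_A)\ne0$ if and only if
$A\in\Std^\omega$, that is, if and only if $A$ lies in the connected component of
$A^0$.
\item For $A\in\Std^{\omega^\xi}$, let $R(A)$ be the unique element of
$\Std^\omega$ with $P(R(A))=P(A)$. Then
$$D^{\omega^\xi}(\lambda_A)\cong D^\omega(\lambda_{R(A)}).$$
If $\omega_1\ge\cdots\ge\omega_\ell$, then the columns of $R(A)$ are those of
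$P(A)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{standard} and Theorem~\ref{plactic}(a), $R$ is a well-defined
bijection and has the stated form when $\omega$ is weakly decreasing.

Suppose first that $\ell=2$. Then (a) follows from Lemmas~\ref{path}(b)
and~\ref{count}. Applying (a) to both $\omega$ and $\omega^\xi$, we obtain a
permutation $\theta$ of $\Std^\omega$ such that
$$D^{\omega^\xi}(\lambda_A)\cong D^\omega(\lambda_{\theta(B)})
\quad\text{whenever }B=R(A).$$
Choose a path from the source of $\Std^{\omega^\xi}$ to $A$, with arrow labels
$\bi$. The sources of $\Std^{\omega^\xi}$ and $\Std^\omega$ have the same image
under $P$, namely the only tableau of shape and content $\sigma$. By
Theorem~\ref{plactic}(b), a path with the same labels leads from the source of
$\Std^\omega$ to $B$. Lemma~\ref{path}(b) for the first path shows that $\bi$ is a
weight of $D^\omega(\lambda_{\theta(B)})$. Lemma~\ref{path}(a) for the second path
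then gives $\lambda_{\theta(B)}\succeq\lambda_B$. This holds for all $B$, and
$\theta$ has finite order, so $\theta$ is the identity. This proves (b).

Now let $\ell$ be arbitrary and let $D\in\Irr$. For each $\zeta\in\Sym_\ell$, let
$A(D,\zeta)\in\Col^{\omega^\zeta}$ be the tableau corresponding to
$\lab^{\omega^\zeta}(D)$. By Corollary~\ref{local} and the case $\ell=2$, every
pair of adjacent columns of $A(D,\zeta)$ is standard. For the same reason,
exchanging two adjacent parameters replaces the corresponding pair of columns by
a pair with the same image under $P$, and leaves the other columns unchanged. By
Theorem~\ref{plactic}(a), the tableau $P(A(D,\zeta))$ is thus independent of
$\zeta$. Choosing $\zeta$ so that $\omega^\zeta$ is weakly decreasing, we see from
Lemma~\ref{standard}(b) that it has shape $\sigma$.

Consequently, for every $\zeta$, the injective map $D\mapsto A(D,\zeta)$ sends
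$\Irr$ into $\Std^{\omega^\zeta}$. It is onto by Lemma~\ref{count}, which proves
(a). Finally, $P(A(D,\xi))=P(A(D,1))$ means that $R(A(D,\xi))=A(D,1)$, which is
(b).
\end{proof}

\begin{example}
Let $N=3$, $\omega=(2,1,1)$ and $\omega^\xi=(1,1,2)$. The tableau
$A=(\{2\},\{2\},\{3,1\})$ has word $2231$, and $P(A)$ has rows $123$ and $2$. So
$A$ is standard and $R(A)=(\{2,1\},\{2\},\{3\})$. Theorems~\ref{main2}
and~\ref{main1} give
$$D^{\omega^\xi}\big((1),(1),(1)\big)\cong D^{\omega}\big(\emptyset,(1),(2)\big)
\cong D^{\omega,(0,0,1)}\big(\emptyset,(1),(1,1)\big).$$
\end{example}

\begin{rem}
We finish with the translation to the notation of \cite{RS}. Shift the intervals
$J$ and $I$ used there so that they begin at $1$. If $I$ is infinite, take $N$
larger than the entries of the tableau in question. Our $\omega_j$ is $\tilde n_j$
in \cite[Theorem~5.3]{RS} and $n_j$ in \cite[Theorem~5.9]{RS}. The
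$01$-sequences of \cite{RS} are the indicator functions of the sets $A_j$, and our
bracketing rule becomes the signature rule of \cite[\S2.10]{BLW}. Thus
$\Lambda^o=\Std^\omega$, the map $\gamma_{\tilde{\underline n},\underline{c_0}}$ is
$A\mapsto\lambda_A$, and $\eta(\lambda)=\lambda^\uc$. Theorem~\ref{main2}(a) holds
for every interval satisfying \eqref{window}, in particular for those with
$r\le\min\{n_1,\ldots,n_\ell\}$.

Let a bar denote the reversal of a sequence. The modules $D^\uc(\lambda)$,
$\tilde D^\uc(\lambda)$, $D^\xi(\lambda)$ and $\tilde D^\xi(\lambda)$ of \cite{RS}
are, by their definitions,
$$D^{\omega,\uc}(\lambda),\qquad D^{\overline\omega,\,1^\ell-\uc}(\lambda),\qquad
D^{\omega^\xi}(\lambda),\qquad D^{\overline{\omega^\xi},\,1^\ell}(\lambda).$$
So Theorems~\ref{main1} and~\ref{main2} compare all four families. Passing from
$(\omega,0^\ell)$ to $(\overline\omega,1^\ell)$ gives the generalized Mullineux
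involution in the degenerate case.
\end{rem}

\end{document}
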